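# A one-page proof of the Balogh–Füredi–Roy bound for Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Füredi and Roy proved that, for large $n$, a Sidon subset of $\{1,\dots,n\}$ has fewer than $n^{1/2}+0.998\,n^{1/4}$ elements. We give a proof consisting of two double counts and one application of the Cauchy–Schwarz inequality. It yields the coefficient $2\sqrt2/3=0.9428\ldots$, which matches the best one known. The idea is to weight each window in the Erdős–Turán argument by its position, and to count the set together with its mirror image.

## 1. Introduction

A set of integers is a *Sidon set* if every nonzero integer has at most one representation as a difference of two of its elements. Equivalently, $a+b=c+d$ within the set forces $\{a,b\}=\{c,d\}$. Let $S(n)$ be the largest size of a Sidon subset of $\{1,\dots,n\}$.

**Theorem 1.** We have
$$S(n)\le n^{1/2}+\frac{2\sqrt2}{3}\,n^{1/4}+O(1).$$
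In particular, $S(n)<n^{1/2}+0.998\,n^{1/4}$ for all sufficiently large $n$.

The second assertion is the main theorem of Balogh, Füredi and Roy [1].

### Previous results

The bound $S(n)\le n^{1/2}+c\,n^{1/4}+O(1)$ has been proved with the following coefficients.

| Authors | $c$ | Method |
|---|---|---|
| Erdős–Turán [5], Lindström [7] | $1$ | counting in windows; summing short differences |
| Balogh–Füredi–Roy [1] | $0.998$ | both classical arguments with slack terms, in three cases |
| O'Bryant [8] | $0.99703$ | analysis of the variance of the window counts |
| Carter–Hunter–O'Bryant [2] | $0.98183$ | several window lengths, by computer ($0.99529$ by hand) |
| Hou–Zhao [6] | $0.9435$ | several kernels with boundary weights; a computer certificate |
| Carter–O'Bryant–Tao [3] | $0.94304$ | "windows and tables"; a computer certificate |
| Cintioli [4] | $2\sqrt2/3$ | a triangular window, with a table built from a renewal measure |

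Cintioli also proves that $2\sqrt2/3$ is the limit of the window-and-table method.

Each of these improvements on $c=1$ analyses the ends of the interval. In [1, 2, 8] this takes the form of a case analysis of how the set is distributed there. In [3, 4, 6] one constructs an auxiliary function adapted to the ends, verifies covering inequalities for it, and estimates its norm. For the coefficient $2\sqrt2/3$, this step in [4] uses exponential convergence of a renewal density and Plancherel's theorem.

### What is new

The contribution is the proof, which needs no analysis of the ends. It has no cases, no covering inequalities and no numerical verification. It uses only finite sums and one parameter, the window length.

The second-moment count is due to Erdős and Turán [5]. Non-uniform windows are used in [3, 6]. The triangular window and the constant $2\sqrt2/3$ are also known; see [4]. Reflection is used in [4, 6] to treat the two ends alike.

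The step that, to my knowledge, is new is identity (3) below. We put the weight $x$ inside the second moment, and the mirror image cancels the resulting dependence on position.

Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for it, gives an explicit form and two extensions.

## 2. Proof of Theorem 1

Let $A$ be a Sidon set of size $k\ge1$ contained in an interval of $n$ integers. Let $r(d)$ count the pairs $(a,b)\in A^2$ with $a-b=d$. Thus $r(0)=k$, and $r(d)\le1$ for $d\ne0$.

Let $m\ge0$ be an integer, chosen below, and put $M=n+2m$. Translate $A$, and define its mirror image $B$, so that
$$A\subseteq[m,\;n+m-1],\qquad B:=M-A\subseteq[m+1,\;n+m].$$

Let $p_0,p_1,\dots,p_m$ be the numbers $m+1,m,\dots,1$, each divided by their sum. The formulas for $\sum j$ and $\sum j^2$ give
$$\sum_s p_s=1,\qquad \sum_s s\,p_s=\frac m3,\qquad \sigma:=\sum_s p_s^2=\frac{2(2m+3)}{3(m+1)(m+2)}<\frac{4}{3(m+1)}.\tag{1}$$
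For $x\in\mathbb Z$, define the window counts
$$f(x)=\sum_{s=0}^m p_s\mathbf 1_A(x+s),\qquad g(x)=\sum_{s=0}^m p_s\mathbf 1_B(x+s).$$
Write $D=M-2m/3=n+4m/3$.

**First moment.** By (1),
$$\sum_x x\,\bigl(f(x)+g(x)\bigr)=\sum_s p_s\sum_{a\in A}\bigl((a-s)+(M-a-s)\bigr)=kD.\tag{2}$$

**Second moment.** Fix $s,t\in\{0,\dots,m\}$. Exactly $r(s-t)$ integers $x$ satisfy $x+s,\,x+t\in A$. If $x+x'=M-s-t$, then
$$x+s,\ x+t\in A\quad\Longleftrightarrow\quad x'+t,\ x'+s\in B.$$
Expanding the squares and pairing each $x$ with its $x'$ therefore gives
$$\sum_x x\,\bigl(f(x)^2+g(x)^2\bigr)=\sum_{s,t}p_sp_t\,r(s-t)\,(M-s-t).\tag{3}$$
Here $0<M-s-t\le M$. The terms with $s\ne t$ contribute at most $\sum_{s,t}p_sp_t(M-s-t)=D$. The terms with $s=t$ contribute at most $k\sigma M$.

**Cauchy–Schwarz.** The function $f$ vanishes outside $[0,n+m-1]$, and $g$ vanishes outside $[1,n+m]$. On these two ranges the weights $x$ are nonnegative, and their total is
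$$\sum_{x=0}^{n+m-1}x+\sum_{x=1}^{n+m}x=(n+m)^2.$$
Apply the Cauchy–Schwarz inequality with these weights to the values of $f$ and $g$ taken together. By (2) and (3),
$$(kD)^2\le(n+m)^2\,(D+k\sigma M).\tag{4}$$

**Choice of $m$.** Let $m=\lfloor3\delta n\rfloor$, where $\delta>0$. From $D\ge n$ and (1) we get
$$\frac{(n+m)^2}{D}=n+\frac{2m}3+\frac{m^2}{9D}\le n(1+\delta)^2,\qquad \frac MD\le1+2\delta,\qquad \sigma<\frac4{9\delta n}.\tag{5}$$
Take $\delta=\frac{\sqrt2}{3}n^{-1/4}$, so that $\sigma<2\delta/\sqrt n$. Put $y=k/\sqrt n$ and divide (4) by $nD^2$ to obtain
$$y^2\le(1+\delta)^2+2vy,\qquad\text{where } v=\delta(1+\delta)^2(1+2\delta)=\delta+O(\delta^2).\tag{6}$$
Hence $y\le v+\sqrt{(1+\delta)^2+v^2}=1+2\delta+O(\delta^2)$. Multiplying by $\sqrt n$ gives
$$k\le n^{1/2}+\frac{2\sqrt2}{3}\,n^{1/4}+O(1).$$
Since $2\sqrt2/3<0.943$, both assertions of the theorem follow. ∎

**Remark (where the gain comes from).** Without the weight $x$, Cauchy–Schwarz costs a factor $n+m$, the number of windows, whatever their shape. With the weight and the mirror image, a window of mean $\mu=\sum_s sp_s$ costs
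$$\frac{(n+m)^2}{n+2m-2\mu}=n+2\mu+O(m^2/n).$$
Tilting the window towards $s=0$ lowers $\mu$ to first order and raises $\sigma$ only to second order. The square of the final coefficient is the limit of $2\mu\sigma$. This is $1$ for the flat window and $\frac23\cdot\frac43=\frac89$ for the triangular one.

## 3. An explicit form and two extensions

Identities (2) and (3) do not use the Sidon property. They therefore also apply to the two other families of sets treated in [1].

### Thin Sidon sets and an explicit constant

For a positive integer $\lambda$, call $A$ *$\lambda$-thin* if $r(d)\le\lambda$ for all $d\neq0$. Sidon sets are the case $\lambda=1$.

**Proposition 2.** For all positive integers $n$ and $\lambda$, every $\lambda$-thin set $A\subseteq\{1,\dots,n\}$ satisfies
$$|A|<(\lambda n)^{1/2}+\frac{2\sqrt2}{3}(\lambda n)^{1/4}+\frac23.$$
In particular, $S(n)<n^{1/2}+0.998\,n^{1/4}$ for all $n\ge22000$.

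*Proof.* Keep the notation of Section 2. We estimate the diagonal of (3) more carefully. Put $j=m+1-s$, so that $M-2s=D+2j-\frac23(2m+3)$. The identity $\sum j^3=(\sum j)^2$ says that $\sum_s jp_s^2=1$. Also $(2m+3)\sigma>8/3$ by (1), because $(2m+3)^2>4(m+1)(m+2)$. Hence
$$W:=\sum_s p_s^2(M-2s)=\sigma D+2-\tfrac23(2m+3)\sigma<\sigma D+\tfrac29.$$
The right side of (3) is at most $\lambda D+(k-\lambda)W\le\lambda D+(k-1)W$. Cauchy–Schwarz and (5) now give
$$k^2\le n(1+\delta)^2\left(\lambda+(k-1)\Bigl(\frac4{9\delta n}+\frac2{9n}\Bigr)\right).$$

Put $Q=\sqrt{\lambda n}$ and $y=k/Q$. Choose $\delta>0$ with $\delta^2Q=2/9$, and note that $\delta<1/2$. The last inequality becomes
$$P(y):=y^2-(1+\delta)^2\Bigl(1+\bigl(y-\tfrac92\delta^2\bigr)(2\delta+\delta^2)\Bigr)\le0.$$
At $y_0=1+2\delta+3\delta^2$, expansion gives
$$P(y_0)=\delta^3+\tfrac{15}2\delta^4+4\delta^5+\tfrac32\delta^6>0.$$
Moreover, $P$ is increasing on $[y_0,\infty)$, since $(1+\delta)^2<y_0$ and $2\delta+\delta^2<2$. Thus $y<y_0$, that is,
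$$k<Q+\tfrac{2\sqrt2}3\sqrt Q+\tfrac23.$$
For the last assertion, note that $(0.998-0.943)\,n^{1/4}>2/3$ when $n\ge22000$. ∎

The additive constant $2/3$ holds for every $n$, but it is not the best known for large $n$. Inverting the diameter bound in [4, Theorem 1.6] gives $4/9+o(1)$.

### Weak Sidon sets

A set is a *weak Sidon set* if the sums $a+b$ of its elements with $a<b$ are distinct. For these sets, the arXiv version of [1] obtains the coefficient $\sqrt3-0.0089=1.723\ldots$. The argument of Section 2 gives $\sqrt{8/3}=1.632\ldots$.

**Proposition 3.** Every weak Sidon set $A\subseteq\{1,\dots,n\}$ satisfies
$$|A|\le n^{1/2}+\sqrt{8/3}\;n^{1/4}+O(1).$$

*Proof.* We first recall the standard count of repeated differences, as in [1]. Suppose $a-b=a'-b'>0$ with $a>a'$. Then $a+b'=a'+b$, and the weak Sidon property forces $a'=b$. So the representation with the largest first entry determines any other, and $r(d)\le2$ for $d\ne0$.

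Each repeated positive difference thus comes from a three-term progression in $A$. No element is the middle of two such progressions, since their pairs of ends would have equal sums. Hence $r(d)=2$ for at most $2k$ nonzero values of $d$.

Each such $d$ raises our bound for (3) by at most $M\sum_{s-t=d}p_sp_t\le\sigma M$, using $2p_sp_t\le p_s^2+p_t^2$. So (4) holds with $3\sigma$ in place of $\sigma$. Take $\delta=\sqrt{2/3}\,n^{-1/4}$. Then (5) gives $3\sigma<2\delta/\sqrt n$, and (6) holds as before. Therefore $k\le\sqrt n\,(1+2\delta+O(\delta^2))$, which is the claim. ∎

## References

1. J. Balogh, Z. Füredi and S. Roy, *An upper bound on the size of Sidon sets*, Amer. Math. Monthly 130 (2023), 437–445; arXiv:2103.15850.
2. D. Carter, Z. Hunter and K. O'Bryant, *On the diameter of finite Sidon sets*, arXiv:2310.20032.
3. D. Carter, K. O'Bryant and T. Tao, *On the diameter and distribution of Sidon sets*, arXiv:2610.36207.
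4. P. Cintioli, *On the distribution of dense Golomb rulers*, arXiv:2612.00687.
5. P. Erdős and P. Turán, *On a problem of Sidon in additive number theory, and on some related problems*, J. London Math. Soc. 16 (1941), 212–215.
6. J. Hou and H. Zhao, *An improved upper bound for finite Sidon sets via vector-valued smoothing*, arXiv:2607.01169.
7. B. Lindström, *An inequality for $B_2$-sequences*, J. Combin. Theory 6 (1969), 211–212.
8. K. O'Bryant, *On the size of finite Sidon sets*, arXiv:2207.07800.
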